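\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\xc}{\operatorname{xc}}
\newcommand{\rk}{\operatorname{rank}_+}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Pcut}{P_{T\text{-cut}}(n)^{\uparrow}}
\newcommand{\Ppm}[1]{P_{\text{pmatch}}(#1)}

\title{A Short Proof of the Lower Bound for\\ Radial Cones of Odd-Cut Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The radial cone of a polyhedron at a vertex is what remains when all constraints that are not tight at this vertex are dropped.
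  Answering a question of Ventura \& Eisenbrand~(2003), Walter \& Weltge~(2019) proved that the radial cones at the vertices of the odd-cut polyhedron have exponential extension complexity.
  They obtained this from Rothvo\ss' bound for perfect matchings by means of a duality between radial cones and faces of the blocker, followed by an analysis of these faces.

  We give a proof that needs neither step.
  It consists of the observation that the matrix of odd cuts versus perfect matchings, on at least $n/2-1$ of the $n$ nodes, is a slack matrix of each of these cones.
  The argument covers all vertices of all $T$-cut polyhedra.
\end{abstract}

\noindent{\small\textbf{Keywords --- } radial cones; extension complexity; slack matrix; odd-cut polyhedron}

\section{Introduction}

A polyhedron with many facets can sometimes be written as the projection of one with few facets.
A \emph{linear extension} of a polyhedron $P$ consists of a polyhedron $Q$ and a linear map $\pi$ with $\pi(Q)=P$.
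Its \emph{size} counts the facets of $Q$, and the least possible size is the \emph{extension complexity} $\xc(P)$.

Yannakakis~\cite{Yannakakis91} expressed this quantity for polytopes as the nonnegative rank of a slack matrix.
On this basis, Fiorini et al.~\cite{FioriniMPTW15} established superpolynomial lower bounds for the cut polytope and the traveling-salesman polytope, and Rothvo\ss{}~\cite{Rothvoss17} proved the bound $2^{\Omega(n)}$ for the perfect-matching polytope of the complete graph $K_n$.

To decide whether a given vertex is optimal, one only needs the constraints that are tight there, which define the \emph{radial cone} at that vertex.
Such a cone can be much simpler than the polyhedron.
Ventura \& Eisenbrand~\cite{VenturaE03} found extensions of size $O(n^3)$ for the radial cones of the perfect-matching polytope, and they raised the question of polynomial-size extensions for those of the odd-cut polyhedron.
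Walter \& Weltge~\cite{WalterW19} ruled these out by proving an exponential lower bound, which holds for $T$-cut polyhedra in general.

Their proof, the only one we are aware of, has two parts.
The first shows that a radial cone of a blocking polyhedron and a certain face of the blocker determine each other, so that their extension complexities differ by at most one by a result of Martin~\cite{Martin91}.
The second uses the Edmonds--Johnson description~\cite{EdmondsJ73} of the $T$-join polyhedron to find, inside that face, a product of two smaller join polyhedra, to which Rothvo\ss' theorem applies.

\paragraph{Our results.}

\begin{enumerate}
  \item We give a short, direct proof of their result~\cite[Theorems~1 and~10]{WalterW19} in its general form.

  \begin{theorem}[Walter \& Weltge]
    \label{TheoremMain}
    There is a constant $c>0$ with the following property.
    For all $n\ge 3$, all nonempty node sets $T$ of $K_n$ of even cardinality, and all vertices $v$ of the $T$-cut polyhedron, the radial cone at $v$ has extension complexity at least $2^{c|T|}$.
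    In particular, for even $n\ge4$, the bound $2^{cn}$ holds at every vertex of the odd-cut polyhedron.\footnote{The case $n=2$ has to be excluded, since the cone is then a half-line and has extension complexity~$1$.}
  \end{theorem}

  We write down points of the radial cone and inequalities valid for it whose slacks are exactly the entries of Rothvo\ss' matrix.
  The idea of letting a single edge cross the given cut and working on one side of it comes from~\cite{WalterW19}, and looking for a hard submatrix of a slack matrix is a standard method, see~\cite{FioriniMPTW15}.
  What we add is that this can be done in the radial cone itself.
  Blockers, their faces, Martin's result and the Edmonds--Johnson description then drop out of the proof.

  \item As in~\cite{WalterW19}, Rothvo\ss' theorem is quoted and not reproved.
  Apart from it, the proof needs only linear programming duality.
  We also show that the dependence is inherent: Theorem~\ref{TheoremMain} in turn implies Rothvo\ss' theorem.
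\end{enumerate}

\paragraph{Outline.}
Section~\ref{SectionOverview} fixes notation and states Rothvo\ss' theorem.
Section~\ref{SectionSlack} recalls, with proof, the easy direction of Yannakakis' theorem.
Theorem~\ref{TheoremMain} is proved in Section~\ref{SectionMain}.
The converse implication, which that proof does not use, is the subject of the appendix.

\section{Overview}
\label{SectionOverview}

Let $P$ be a polyhedron and $v\in P$.
Following~\cite{WalterW19}, the \emph{radial cone} $K_P(v)$ is the set of points that satisfy every linear inequality that is valid for $P$ and tight at $v$.
It is a polyhedron containing $P$, and it equals $v+\cone(P-v)$.

\paragraph{Cuts and matchings.}
Let $K_n=(V_n,E_n)$.
For $F\subseteq E_n$ we write $\chi(F)$ for the characteristic vector of $F$, and $x(F):=\sum_{e\in F}x_e$.
For $U\subseteq V_n$, the cut $\delta(U)$ consists of the edges with exactly one endnode in $U$.
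A \emph{perfect matching of} a set $A\subseteq V_n$ is a partition of $A$ into edges, and $\Ppm{m}$ is the convex hull of the characteristic vectors of the perfect matchings of $V_m$.

From now on, $T\subseteq V_n$ is nonempty and $|T|$ is even.
We call $\delta(U)$ a \emph{$T$-cut} if $|U\cap T|$ is odd.
The \emph{$T$-cut polyhedron} is
\[
  \Pcut:=\conv\{\chi(C) : C\text{ is a $T$-cut}\}+\R_+^{E_n},
\]
and for $T=V_n$ it is called the \emph{odd-cut polyhedron}.
Each of its vertices is the characteristic vector of a $T$-cut.
Since a set of odd cardinality cannot be partitioned into pairs, a perfect matching of $T$ meets every $T$-cut.
Hence
\begin{equation}
  \label{EquationValid}
  x(J)\ge 1\qquad\text{for all $x\in\Pcut$ and all perfect matchings $J$ of $T$.}
\end{equation}

\paragraph{The matrix of odd cuts and perfect matchings.}
The \emph{nonnegative rank} $\rk(S)$ of a nonnegative matrix $S$ is the least $r$ such that $S$ is the product of a nonnegative matrix with $r$ columns and a nonnegative matrix with $r$ rows.
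For even $m\ge2$, let $S_m$ have a row for each subset $U$ of odd cardinality of an $m$-element node set, a column for each perfect matching $M$ of that node set, and the entries
\[
  S_m(U,M):=|M\cap\delta(U)|-1.
\]

\begin{proposition}[Rothvo\ss{}~\cite{Rothvoss17}]
  \label{TheoremRothvoss}
  There are constants $\gamma>0$ and $m_0\ge2$ such that $\rk(S_m)\ge2^{\gamma m}$ for all even $m\ge m_0$.
\end{proposition}

Rothvo\ss{} proves his theorem by bounding this nonnegative rank, see~\cite[Section~2]{Rothvoss17}.
The proposition can also be read off from the usual statement $\xc(\Ppm{m})\ge2^{\Omega(m)}$.
Indeed, by Edmonds' description~\cite{Edmonds65}, the only further nonzero slacks of $\Ppm{m}$ come from its $\binom m2$ nonnegativity constraints, so that $\xc(\Ppm{m})\le\rk(S_m)+\binom m2$ by~\cite{Yannakakis91}.

\section{Slack matrices of polyhedra}
\label{SectionSlack}

Consider a polyhedron $K$, finitely many points $x^{(i)}\in K$, and finitely many inequalities $\langle a^{(j)},x\rangle\ge\beta_j$, each of which is valid for $K$ and tight at some point of $K$.
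We call the matrix with entries $\langle a^{(j)},x^{(i)}\rangle-\beta_j$ a \emph{slack matrix} of $K$.
Neither the points nor the inequalities are required to describe $K$.
The next fact is due to Yannakakis (see also~\cite{BraunFPS15} for unbounded polyhedra), and we include the standard proof.

\begin{proposition}[\cite{Yannakakis91}]
  \label{TheoremYannakakis}
  If $S$ is a slack matrix of a polyhedron $K$, then $\xc(K)\ge\rk(S)$.
\end{proposition}

\begin{proof}
  Let $(Q,\pi)$ be a linear extension of $K$ of size $r$.
  Within its affine hull, $Q$ is described by $g_1(y)\ge0,\dotsc,g_r(y)\ge0$ for some affine functions $g_\ell$.
  For each $j$, the minimum of $\langle a^{(j)},\pi(y)\rangle-\beta_j$ over $y\in Q$ is zero.
  Thus, linear programming duality provides multipliers $\lambda_{\ell j}\ge0$ with
  \[
    \langle a^{(j)},\pi(y)\rangle-\beta_j=\sum_{\ell=1}^r g_\ell(y)\,\lambda_{\ell j}
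    \qquad\text{for all }y\in Q.
  \]
  Inserting a preimage $y^{(i)}\in Q$ of $x^{(i)}$ gives $S_{ij}=\sum_{\ell=1}^r g_\ell(y^{(i)})\,\lambda_{\ell j}$, in which all factors are nonnegative.
\end{proof}

\section{Radial cones of \texorpdfstring{$T$}{T}-cut polyhedra}
\label{SectionMain}

For the perfect-matching polytope, the matchings in $S_m$ are the points and the cuts are the inequalities.
For the $T$-cut polyhedron these roles are exchanged.
The inequality of a matching survives in the radial cone at a cut if the matching crosses the cut only once, and this leaves us free to match all but one of the $T$-nodes on one side among themselves in any way.

\begin{lemma}
  \label{TheoremSubmatrix}
  Let $P=\Pcut$ and $v=\chi(\delta(W))$, where $W\subseteq V_n$ and $k:=|W\cap T|\ge3$ is odd.
  Then $S_{k-1}$ is a slack matrix of $K_P(v)$.
\end{lemma}

\begin{proof}
  Pick a node $t\in W\cap T$ and let $A:=(W\cap T)\setminus\{t\}$.
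  Both $|A|=k-1$ and $|T\setminus A|$ are even.
  Fix any perfect matching $N$ of $T\setminus A$.

  For every perfect matching $M$ of $A$, the inequality
  \begin{equation}
    \label{EquationTight}
    x(M\cup N)\ge1
  \end{equation}
  is valid for $P$ by~\eqref{EquationValid}.
  Since $A\subseteq W$ and $t$ is the only node of $T\setminus A$ in $W$, the only edge of $M\cup N$ in $\delta(W)$ is the edge of $N$ at $t$.
  So~\eqref{EquationTight} is tight at $v$, and hence valid for $K_P(v)$.

  For every $U\subseteq A$ of odd cardinality, $\delta(U)$ is a $T$-cut, and hence $\chi(\delta(U))\in P\subseteq K_P(v)$.
  No edge of $N$ has an endnode in $U$, so the slack of this point in~\eqref{EquationTight} is $|M\cap\delta(U)|-1=S_{k-1}(U,M)$.
\end{proof}

It remains to choose the larger side of the cut and to fix the constant.

\begin{proof}[Proof of Theorem~\ref{TheoremMain}]
  Let $P=\Pcut$ and write $v=\chi(\delta(W))$ with $k:=|W\cap T|$ odd.
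  After replacing $W$ by its complement if necessary, we have $k\ge|T|/2$.
  If $|T|\ge4m_0$, then $k-1\ge|T|/4\ge m_0$, and Lemma~\ref{TheoremSubmatrix} together with Propositions~\ref{TheoremYannakakis} and~\ref{TheoremRothvoss} yields
  \[
    \xc(K_P(v))\ge\rk(S_{k-1})\ge2^{\gamma|T|/4}.
  \]
  If $|T|<4m_0$, the trivial bound $\xc(K_P(v))\ge2$ suffices.\footnote{A polyhedron with at most one facet is an affine subspace or half of one. The same is true of its linear images, which therefore contain a line if their dimension is at least two. But $K_P(v)$ has dimension $\binom n2\ge3$, and it contains no line because $v$ is a vertex.}
  Thus the theorem holds with $c:=\frac14\min\{\gamma,1/m_0\}$.
\end{proof}

We remark that Lemma~\ref{TheoremSubmatrix} also transfers lower bounds on the positive semidefinite rank of $S_m$, through the semidefinite analogue of Proposition~\ref{TheoremYannakakis} (cf.~\cite{GouveiaPT13}).
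An exponential bound on this rank is the subject of the recent preprint~\cite{OpenAI26}.
Nothing in the present paper depends on it.

\appendix

\section{Upper bound in terms of perfect matchings}
\label{SectionUpperBound}

We show here that every proof of Theorem~\ref{TheoremMain} also proves Rothvo\ss' theorem.
Recall that a \emph{$T$-join} is an edge set whose nodes of odd degree are exactly those in $T$.
We use two classical results.
First, $\Pcut$ consists of the nonnegative vectors $x$ with $x(J)\ge1$ for all $T$-joins $J$~\cite{EdmondsJ73}.
Second, for a nonempty polyhedron $Q$, the set $\{x:\langle y,x\rangle\ge1\text{ for all }y\in Q\}$ has extension complexity at most $\xc(Q)+1$~\cite{Martin91}.

\begin{proposition}
  \label{TheoremUpperBound}
  For $P=\Pcut$ and every $v\in P$, we have
  \[
    \xc(K_P(v))\le\xc(P)\le\xc(\Ppm{|T|})+O(n^3).
  \]
\end{proposition}

\begin{proof}
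  The first inequality is noted in~\cite[Section~2]{WalterW19}.
  If $(Q,\pi)$ is an extension of $P$ and $w\in Q$ is a preimage of $v$, then $\pi$ maps $K_Q(w)=w+\cone(Q-w)$ onto $K_P(v)$, and $K_Q(w)$ has no more facets than $Q$.

  For the second one, let $D$ be the set of all $d\in\R_+^{E_n}$ that satisfy the triangle inequalities as well as $d(M)\ge1$ for all perfect matchings $M$ of $T$.
  By Martin's result, $D+\R_+^{E_n}$ has extension complexity at most $\xc(\Ppm{|T|})+O(n^3)$.
  We claim that this set equals $P$.
  It contains $P$ because the characteristic vector of every $T$-cut lies in $D$.
  Conversely, let $d\in D$ and let $J$ be a $T$-join.
  Then $J$ contains edge-disjoint paths whose pairs of endnodes form a perfect matching $M$ of $T$, following the usual decomposition of $J$ into paths and cycles.
  Nonnegativity and the triangle inequalities give $d(J)\ge d(M)\ge1$, and hence $d\in P$.
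\end{proof}

For $T=V_n$, Theorem~\ref{TheoremMain} and Proposition~\ref{TheoremUpperBound} combine to $\xc(\Ppm{n})\ge2^{cn}-O(n^3)$, which is Rothvo\ss' bound.

\end{document}
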